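\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Let $\omega(U)\to\infty$. We prove that, for all $U$ outside a set of
logarithmic density zero, the interval $[U,2U]$ contains a point $t$ with
$|\zeta(1+it)|\geq e^\gamma(\log_2U+\log_3U-\omega(U))$. Both growing terms in
the conjecture of Granville and Soundararajan are thus attained on almost all
dyadic intervals, whereas the long resonator method needs a range such as
$[\sqrt U,U]$. The same bound holds on almost all intervals of length
$U/(\log U)^B$. We give an explicit relation between the size of the values,
the length of the intervals and the density of the exceptions, and we show that
for Euler products with general frequencies it is optimal up to an additive
constant. The proof uses a resonator built from theta functions, which can be
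moved away from the origin by a correlation inequality.
\end{abstract}

\title[Extreme values on the 1-line in short intervals]{Extreme values of the
Riemann zeta function on the 1-line in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A theorem of Levinson~\cite{lev} from 1972 says that $|\zeta(1+it)|$ exceeds
$e^\gamma\log_2t-\mathcal O(1)$ on an unbounded set of $t$.\footnote{Here
$\log_j$ is the logarithm iterated $j$ times, and $\gamma$ is Euler's constant.
The logarithmic measure of a set $E\subset(0,\infty)$ is $\int_E dU/U$.} In 2006
Granville and Soundararajan~\cite{gs} found values of size
$e^\gamma(\log_2T+\log_3T-\log_4T-\mathcal O(1))$ in $[0,T]$, and they
conjectured that
\begin{equation}\label{conj}
\max_{t\in[T,2T]}|\zeta(1+it)|=e^\gamma\left(\log_2T+\log_3T+C_1+o(1)\right),
\end{equation}
with $C_1=-0.0885\ldots$ as the likely value of the constant. Aistleitner,
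Mahatab and Munsch~\cite{amm} removed the term $\log_4T$ by proving
\begin{equation}\label{amm}
\max_{t\in[T^\beta,T]}|\zeta(1+it)|\geq e^\gamma\left(\log_2T+\log_3T+c\right)
\end{equation}
for $\beta=1/2$, some constant $c$ and all large $T$. Dong and Wei~\cite{dw}
showed that for $0<\beta<1$ one may take any $c<\log(1-\beta)-1.3266\ldots$.

The proofs of~\eqref{amm} use the resonance method~\cite{hilb,sound}, in the
``long resonator'' form introduced in~\cite{aist}. One averages $\zeta$ against
a non-negative weight, and discards the off-diagonal terms because they have the
right sign. They have this sign because the average is centred at the origin, so
the method says little about where the large value lies. Indeed, \eqref{amm} is
compatible with the term $\log_3T$ being present on only a bounded number of the
$\asymp\log T$ dyadic intervals in $[T^\beta,T]$. The published estimates that
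we know for prescribed intervals use short resonators or moments, and none of
them has this term; see \cite[Theorem~1]{gs} and~\cite{bs}, and
\cite[Theorem~1.12]{dyzz} for $1/\zeta$. We show that the term is present on
most dyadic intervals, and even on most intervals which are shorter by a power
of $\log T$.

\begin{theorem}\label{th1}
Let $T$ exceed a suitable absolute constant. Let $1/\log_2T\leq\delta\leq1$ and
$0\leq B\leq\log_2T$, and put $\eta=\delta/(1+2B)$. Then for all $U\in[1,T]$
outside a set of logarithmic measure at most $\delta\log T$ we have, with
$H=U/(\log T)^B$,
\begin{equation}\label{main}
\max_{t\in[U,U+H]}|\zeta(1+it)|\geq
e^\gamma\left(\log_2T+\log_3T+\log\eta-\frac45\right).
\end{equation}
For these $U$, the set of $t\in[U,U+H]$ at which $|\zeta(1+it)|$ is this large
has measure at least $HT^{-\eta}$.
\end{theorem}

Taking $B=0$ and $\delta<1-\beta$, we obtain~\eqref{amm} for all large $T$ and
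any $c<\log(1-\beta)-4/5$. So Theorem~\ref{th1} contains the results of
\cite{amm} and~\cite{dw} quoted above, with a better constant. Letting instead
$\delta$ be arbitrarily small, we see that for every fixed $B\geq0$ and every
function $\omega(U)\to\infty$,
$$
\max_{U\leq t\leq U+U/(\log U)^B}|\zeta(1+it)|\geq
e^\gamma\left(\log_2U+\log_3U-\omega(U)\right)
$$
for all $U$ in a set of logarithmic density one.

This falls short of the lower bound in~\eqref{conj}: we have an exceptional set,
and we do not reach the constant $C_1$. The exceptional set cannot be removed
without using fine arithmetic properties of the numbers $\log p$. To make this
precise, let $\lambda=(\lambda_p)$ be any real sequence indexed by the primes,
and put
\begin{equation}\label{Z}
Z_\lambda(t)=\prod_p\left|1-p^{-\sigma}e^{i\lambda_pt}\right|^{-1},
\qquad \sigma=1+(\log T)^{-3}.
\end{equation}
We will prove Theorem~\ref{th1} for every $Z_\lambda$ in place of
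$|\zeta(1+it)|$, and deduce it for $\zeta$ from the case $\lambda_p=\log p$. In
this generality its dependence on both $\delta$ and $B$ is best possible, up to
an additive constant in~\eqref{main}.

\begin{theorem}\label{th2}
Let $T,\delta,B,\eta$ be as in Theorem~\ref{th1}. There is a sequence $\lambda$
with $|\lambda_p-\log p|\leq T^{-\eta/5}$ for all $p$, such that
$$
\max_{U\leq t\leq U+U/(\log T)^B}Z_\lambda(t)\leq
e^\gamma\left(\log_2T+\log_3T+\log\eta+4\right)
$$
for a set of $U\in[\sqrt T,T]$ of logarithmic measure at least
$(\delta/25)\log T$.
\end{theorem}

Let us describe how the resonator is moved away from the origin. Its mean over a
Gaussian window centred at $0$ decreases as the window widens, and it loses a
factor of at most $T^\eta$ in total. At most scales, therefore, the mean
decreases slowly. At such a scale, a proportion of roughly $(\log T)^{-1/2}$ of
the translates of a short window carry a substantial mass. The main point is to
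pass from these few translates to \emph{all} translates. For this we choose a
resonator for which the sum of two good shifts is again a good shift, with a
controlled loss. The inequality which expresses this (Lemma~\ref{lemma1}) was
proved for Gaussian sums over lattices by Regev and
Stephens-Davidowitz~\cite{rsd}, and we obtain it by the duplication of variables
used there and in Ginibre's work~\cite{gin} on ferromagnets. The loss is removed
at the end by including a high power of $\zeta$ in the weight and taking a root.
At the origin we use a version of the self-similarity argument of~\cite{amm}.

\section{Proof of Theorem~\ref{th1}}

Let $\Phi_V(t)=(2\pi V^2)^{-1/2}e^{-t^2/(2V^2)}$, and recall that
\begin{equation}\label{tail}
\int_{|t|>zV}\Phi_V(t)\,dt\leq e^{-z^2/2}\qquad(z\geq0).
\end{equation}
We call a function $W:\R\to(0,\infty)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $W(t)=\sum_\nu w_\nu\cos(\xi_\nu t)$ with $\xi_\nu\in\R$,
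$w_\nu\geq0$ and $\sum_\nu w_\nu<\infty$;
\item[(ii)] the kernel $(x,y)\mapsto W(x+y)W(x-y)$ is positive semidefinite.
\end{itemize}
By the Schur product theorem, a finite product of admissible functions is
admissible. For admissible $W$ and $V>0$ put
\begin{equation}\label{I}
I(V,s)=\int_\R W(t)\Phi_V(t-s)\,dt
=\sum_\nu w_\nu e^{-V^2\xi_\nu^2/2}\cos(\xi_\nu s),
\end{equation}
and $I(V)=I(V,0)$. Then $I(V)$ is non-increasing, and
$0<I(V,s)\leq I(V)\leq W(0)$. The function
$$
\psi_V(s)=\log\frac{I(V)}{I(V,s)}
$$
is therefore non-negative. It is also even and continuous, and $\psi_V(0)=0$.

\begin{lemma}\label{lemma1}
If $W$ is admissible, then $\psi_V(s_1+s_2)\leq2\psi_V(s_1)+2\psi_V(s_2)$ for
all real $s_1,s_2$.
\end{lemma}

\begin{proof}
Write $K(x,y)=I(V,x+y)I(V,x-y)$ as a double integral over $t_1,t_2$, and
substitute $t_1=a+b$, $t_2=a-b$. This gives
$$
K(x,y)=\frac1{\pi V^2}\iint_{\R^2}W(a+b)W(a-b)\,
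e^{-(a-x)^2/V^2}e^{-(b-y)^2/V^2}\,da\,db.
$$
The kernel $W(a+b)W(a-b)$ is bounded, continuous and positive semidefinite, so
the Cauchy--Schwarz inequality gives $K(x,y)^2\leq K(x,x)K(y,y)$. With
$x=(s_1+s_2)/2$ and $y=(s_1-s_2)/2$ we obtain
\begin{align*}
I(V,s_1)^2I(V,s_2)^2&\leq I(V,s_1+s_2)I(V,s_1-s_2)I(V)^2\\
&\leq I(V,s_1+s_2)I(V)^3.
\end{align*}
Now divide by $I(V)^4$ and take logarithms.
\end{proof}

\begin{lemma}\label{lemma2}
Let $W$ be admissible, $0<V\leq U$ and $J\geq2$. If $I(2U)\geq I(V)/J$, then
$$
\psi_V(s)\ll J^2(\log J)^2\qquad\text{for all }s\in[0,2U],
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $z=\sqrt{2\log(4J)}\geq2$, and consider the compact set
$$
S=\{s\in[0,zU]:\ \psi_V(s)\leq\log(4J)\}.
$$
By~\eqref{I} we have
$$
\int_\R e^{-\psi_V(s)}\Phi_U(s)\,ds=\frac{I(\sqrt{U^2+V^2})}{I(V)}
\geq\frac{I(2U)}{I(V)}\geq\frac1J.
$$
The range $|s|>zU$ contributes at most $1/(4J)$ by~\eqref{tail}, and so does the
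set where $\psi_V(s)>\log(4J)$. Since $\Phi_U\leq1/(2U)$, it follows that $S$
has measure at least $U/(2J)$. Hence $a=\max S$ satisfies $U/(2J)\leq a\leq zU$,
and the image of $S$ in the circle $\R/a\Z$ has normalized measure at least
$1/(2Jz)$.

For non-empty compact subsets $A,A'$ of a circle of total measure one, the
Raikov--Kneser inequality~\cite{kne} states that
$|A+A'|\geq\min(1,|A|+|A'|)$. Let $m=\lceil2Jz\rceil$. The $m$-fold sumset of
the image of $S$ is compact and has full measure, so it is the whole circle.
Thus every $s\in[0,2U]$ can be written as
$$
s=s_1+\dots+s_m+ja\qquad\text{with }s_1,\dots,s_m\in S,\ j\in\Z.
$$
Here $-m\leq j\leq2U/a\leq4J\leq m$. So $s$ is a sum of at most $2m$ numbers at
which $\psi_V\leq\log(4J)$. Add zeros until the number of summands is a power of
two, say $2^r\leq4m$. Applying Lemma~\ref{lemma1} in $r$ rounds gives
$$
\psi_V(s)\leq4^r\log(4J)\leq16m^2\log(4J)\ll J^2(\log J)^2.\qedhere
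$$
\end{proof}

From now on write $L=\log T$. All estimates are uniform in $\delta$, $B$ and
$\lambda$, and we note that $1/(3\log^2L)\leq\eta\leq1$. We have
$\zeta'(u+it)\ll\log^2(t+2)$ for $1\leq u\leq2$ and $t\geq1$; see
\cite[\S3.5]{titch}. Hence for $\lambda_p=\log p$,
\begin{equation}\label{approx}
|\zeta(1+it)|=Z_\lambda(t)+\mathcal O(1/L)\qquad(1\leq t\leq2T).
\end{equation}
We now let $\lambda$ be arbitrary, and work with
$$
F(t)=\log Z_\lambda(t)=\sum_p\sum_{j\geq1}\frac{\cos(j\lambda_pt)}{jp^{j\sigma}}.
$$
This series converges absolutely, and $F(0)=\log\zeta(\sigma)\ll\log L$.

For $u>0$ consider the theta function
\begin{equation}\label{theta}
\vartheta_u(x)=\sum_{n\in\Z}e^{-un^2}e^{inx}
=\sqrt{\frac\pi u}\,\sum_{n\in\Z}e^{-(x-2\pi n)^2/(4u)}>0.
\end{equation}
We choose the parameters
$$
X=\frac{\eta L\log L}{1.425},\qquad k=\frac L{\log^4L},\qquad
J=\frac{\sqrt L}{\log^5L},
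$$
so that $\log X\sim\log L$. Our resonator and our weight are
$$
R(t)=\prod_{p\leq X}\vartheta_{p/(2X)}(\lambda_pt),\qquad W(t)=R(t)e^{kF(t)}.
$$
Both are admissible. Property (i) is clear for each factor. As for (ii),
multiplying out the Fourier series gives
$$
\vartheta_u(x+y)\vartheta_u(x-y)=h_0(x)h_0(y)+h_1(x)h_1(y),
$$
where $h_\epsilon(x)=\sum_{n\equiv\epsilon\,(2)}e^{-un^2/2}e^{inx}$ is real.
Moreover the kernel
$$
kF(x+y)+kF(x-y)=2k\sum_p\sum_{j\geq1}
\frac{\cos(j\lambda_px)\cos(j\lambda_py)}{jp^{j\sigma}}
$$
is positive semidefinite, and by the Schur product theorem so is its
exponential. In what follows, $I$ and $\psi_V$ refer to this weight $W$.

For $u\leq1/2$, formula~\eqref{theta} gives
$\log\vartheta_u(0)\leq\frac12\log(\pi/u)+10^{-8}$. By the prime number theorem,
\begin{align*}
\log R(0)&\leq\sum_{p\leq X}\left(\frac12\log\frac{2\pi X}p+10^{-8}\right)\\
&=\left(\frac12\log(2\pi e)+10^{-8}+o(1)\right)\frac X{\log X}.
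\end{align*}
Since $\frac12\log(2\pi e)=1.41893\ldots$ and $kF(0)=o(\eta L)$, we get
\begin{equation}\label{size}
0\leq\log I(V)\leq\log W(0)\leq0.996\,\eta L\qquad\text{for all }V>0.
\end{equation}
The first inequality holds because the constant term of $W$ is at least one.

We can now define the exceptional set. Put $\kappa=\frac14L^{-B-1/2}$ and
$$
E=\{U>0:\ I(2U)<I(\kappa U)/J\}.
$$
For any $0<a<b$, by~\eqref{size},
\begin{align*}
\int_a^b\log\frac{I(\kappa U)}{I(2U)}\,\frac{dU}U
&=\int_{\kappa a}^{2a}\log I(V)\,\frac{dV}V
-\int_{\kappa b}^{2b}\log I(V)\,\frac{dV}V\\
&\leq0.996\,\eta L\log(2/\kappa).
\end{align*}
The logarithm on the left is non-negative everywhere, and exceeds $\log J$ on
$E$. Since $\log(2/\kappa)=(1+o(1))(1+2B)\log J$, it follows that
$$
\int_E\frac{dU}U\leq(0.996+o(1))(1+2B)\eta L\leq\delta L.
$$

Fix $U\in[1,T]\setminus E$, and put $H=UL^{-B}$, $V=\kappa U=H/(4\sqrt L)$ and
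$s=U+H/2$. Lemma~\ref{lemma2} gives
\begin{equation}\label{moved}
I(V,s)\geq I(V)\exp\left(-\mathcal O\left(\frac L{\log^8L}\right)\right).
\end{equation}
We compare the values of $F$ on $[U,U+H]$ with its resonated mean at the origin,
$$
\mu=\frac1{I_0}\int_\R F(t)R(t)\Phi_V(t)\,dt,\qquad\text{where }
I_0=\int_\R R(t)\Phi_V(t)\,dt.
$$
Jensen's inequality shows that $I(V)\geq e^{k\mu}I_0$. Let
$$
\mathcal G=\{t\in[U,U+H]:\ F(t)\geq\mu-(\log L)^{-2}\}.
$$
By~\eqref{tail} and~\eqref{size}, the points outside $[U,U+H]$ contribute at
most
$$
W(0)e^{-2L}\leq e^{-L}I(V)
$$
to the integral $I(V,s)$. The points where $F(t)<\mu-(\log L)^{-2}$ contribute
at most
$$
e^{k\mu-L/\log^6L}\int_\R R(t)\Phi_V(t-s)\,dt
\leq e^{k\mu-L/\log^6L}I_0\leq e^{-L/\log^6L}I(V),
$$
where we used property (i) of $R$. By~\eqref{moved}, both contributions are
$o(I(V,s))$. Hence $\mathcal G$ contributes at least $I(V,s)/2$. The integrand
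is at most $W(0)/V$, so~\eqref{size} and~\eqref{moved} yield
\begin{equation}\label{meas}
\operatorname{meas}\mathcal G\geq\frac{VI(V,s)}{2W(0)}
\geq He^{-(0.996+o(1))\eta L}\geq HT^{-\eta}.
\end{equation}

It remains to estimate $\mu$ from below. For an integer $j$, the $n$-th Fourier
coefficient of $(\cos(jx)-e^{-uj^2})\vartheta_u(x)$ is
$$
e^{-un^2-uj^2}\left(\cosh(2unj)-1\right)\geq0.
$$
All factors of $R$ have non-negative Fourier coefficients, and $\Phi_V$ has a
positive Fourier transform. Therefore
$$
\frac1{I_0}\int_\R\cos(j\lambda_pt)R(t)\Phi_V(t)\,dt\geq
\begin{cases}e^{-j^2p/(2X)}&\text{if }p\leq X,\\ 0&\text{if }p>X.\end{cases}
$$
We sum this over $p$ and $j$. Replacing $\sigma$ by $1$ in the terms with
$p\leq X$ costs $\mathcal O(L^{-3}\log X)$. For $j\geq2$ we use
$1-e^{-j^2p/(2X)}\leq j^2p/(2X)$. This gives
$$
\mu\geq-\sum_{p\leq X}\log\left(1-\frac1p\right)
-\sum_{p\leq X}\frac{1-e^{-p/(2X)}}p-\mathcal O\left(\frac{\log X}X\right).
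$$
By the prime number theorem with its classical error term, the first term on the
right is $\log_2X+\gamma+o(1/\log X)$, and the second sum is
$(\alpha+o(1))/\log X$, where
$$
\alpha=\int_0^1\frac{1-e^{-x/2}}x\,dx<\frac12-\frac1{16}+\frac1{144}=\frac49.
$$
Consequently, for every $t\in\mathcal G$,
\begin{align*}
Z_\lambda(t)&\geq e^\gamma\left(\log X-\frac49-o(1)\right)\\
&=e^\gamma\left(\log_2T+\log_3T+\log\eta-\log1.425-\frac49-o(1)\right).
\end{align*}
We have $\log1.425+4/9<0.799$. Together with~\eqref{meas} this proves the
assertions of Theorem~\ref{th1} for $Z_\lambda$, and by~\eqref{approx} also for
$|\zeta(1+it)|$. \qed

\section{Proof of Theorem~\ref{th2}}

We choose the frequencies at random among the integer combinations of a few
basic ones. Keep $L=\log T$, and put
$$
q=T^{\eta/4},\quad N=\lceil L^2\rceil,\quad M=L^{B+2},\quad
d=\left\lfloor\frac{\delta L}{4\log M}\right\rfloor,\quad Y=8\eta L\log L.
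$$
Then $d\log L\leq\eta L/2$ and $\log Y\sim\log L$. For $1\leq j\leq d$ let
$U_j=\sqrt T\,M^j$, so that $U_j\leq T^{3/4}$. Let $a_p$ be an integer nearest
to $q\log p/(2\pi)$, and let the $b_{j,p}$ be independent and uniformly
distributed on $\{1,\dots,N\}$. Define
$$
\lambda_p=2\pi\Bigg(\frac{a_p}q+\sum_{j=1}^d\frac{b_{j,p}}{U_j}\Bigg).
$$
Then $|\lambda_p-\log p|\leq\pi/q+2\pi dN/\sqrt T\leq T^{-\eta/5}$.

For $x=(x_0,\dots,x_d)\in(\R/\Z)^{d+1}$ let
$$
G(x)=\sum_{p>Y}p^{-\sigma}\cos\Bigg(2\pi\Big(a_px_0+\sum_{j=1}^db_{j,p}x_j\Big)\Bigg).
$$
Let $\Omega$ be the set of $x$ with $\|x_j\|\geq1/L$ for at least one $j\geq1$,
where $\|\cdot\|$ is the distance to the nearest integer. Fix $x\in\Omega$.
Summing a geometric series in $b_{j,p}$ for such a $j$, we see that each cosine
has expectation at most $L/(2N)\leq1/L$ in absolute value. So
$\mathbb E\,G(x)\ll(\log L)/L$. The terms of $G(x)$ are independent and bounded
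by $1/p$ in absolute value, and Hoeffding's inequality~\cite{hoe} gives
$$
\mathbb P\left(G(x)-\mathbb E\,G(x)>\frac1{\log Y}\right)
\leq\exp\left(-\frac{(\log Y)^{-2}}{2\sum_{p>Y}p^{-2}}\right)
=e^{-(4+o(1))\eta L}.
$$
Divide the torus into at most $qL^{5(d+1)}\leq e^{3\eta L}$ boxes, with side at
most $1/(qL^4)$ in the direction $x_0$ and at most $L^{-4}$ in the other
directions. We have $\sum_pa_pp^{-\sigma}\ll qL^3$ and
$\sum_pp^{-\sigma}\ll\log L$, so the oscillation of $G$ on each box is
$$
\ll\frac1L+\frac{dN\log L}{L^4}\ll\frac{\log L}L.
$$
Pick one point of $\Omega$ in each box that meets $\Omega$, and apply the union
bound. This shows that the $b_{j,p}$ can be chosen so that
$G\leq(1+o(1))/\log Y$ on all of $\Omega$. Fix such a choice. If
\begin{equation}\label{far}
\|t/U_j\|\geq1/L\qquad\text{for some }j\in\{1,\dots,d\},
\end{equation}
then $x=(t/q,t/U_1,\dots,t/U_d)$ lies in $\Omega$, and so
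$$
Z_\lambda(t)\leq e^{G(x)+\mathcal O(1/Y)}\prod_{p\leq Y}\left(1-\frac1p\right)^{-1}
\leq e^\gamma(\log Y+1+o(1)).
$$
As $1+\log8<4$, this is within the bound of Theorem~\ref{th2}.

Finally, consider the sets
$$
A_j=\left[\frac{U_j}L,\frac{U_j}4\right]\cup\bigcup_{1\leq n\leq L^B/8}
\left[\Big(n+\frac14\Big)U_j,\Big(n+\frac12\Big)U_j\right]\qquad(1\leq j\leq d).
$$
Let $U\in A_j$ and $U\leq t\leq U+UL^{-B}$. If $U$ lies in the first interval,
then $1/L\leq t/U_j\leq1/2$. If $U$ lies in the interval with index $n$, then
$UL^{-B}\leq3U_j/16$, and so $1/4\leq t/U_j-n\leq3/4$. In both cases~\eqref{far}
holds. Since $A_j\subset[U_j/L,U_jL^B]$, these sets are disjoint and contained
in $[\sqrt T,T]$. The logarithmic measure of each of them is at least
$$
\log\frac L4+\sum_{1\leq n\leq L^B/8}\frac1{6n}
\geq\log\frac L4+\frac16\log\frac{L^B}8\geq\frac{\log M}6.
$$
Their union thus has logarithmic measure at least
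$(d\log M)/6\geq\delta L/25$, which proves Theorem~\ref{th2}. \qed

\medskip

We close with two remarks. First, the exceptional set $E$ is explicit. To obtain
$\log_2U+\log_3U-\mathcal O(1)$ on a prescribed interval $[U,2U]$, it would be
enough to prove $I(\kappa U)\leq J\,I(2U)$ for $\lambda_p=\log p$, $T=U$, $B=0$
and one fixed $\delta>0$. This is an upper bound for a weighted count of
rational numbers very close to $1$, which we have not been able to prove. By
Theorem~\ref{th2}, a proof would have to distinguish the numbers $\log p$ from
perturbations of them by a negative power of $T$.

Second, both conditions in the definition of admissibility rest on the
non-negativity of the coefficients of $\log\zeta$. The argument therefore gives
no corresponding result for $1/\zeta$.

\end{document}
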